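# Thickenings and their suspension beyond the metastable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wall and Aouina described the suspension map for thickenings of a finite complex in the metastable range. We remove the range restriction. In every codimension at least three, and for every fundamental group, we express the moduli space of thickenings and the homotopy fibers of suspension as limits of towers with explicit infinite loop layers. This gives a finite and complete sequence of obstructions to compression, the first of which is Aouina's Euler class. We show that every stage is needed and that the connectivity estimates are sharp.

## 1. Introduction

Throughout, $K$ is a finite connected CW complex of dimension $\le k$, with $n\ge6$ and $n-k\ge3$. An *$n$-thickening* of $K$ is a compact smooth $n$-manifold $N$ with a simple homotopy equivalence $K\to N$, such that $\partial N$ is connected and $\pi_1\partial N\to\pi_1N$ is an isomorphism.

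Let $T_n$ be Aouina's moduli space [Ao, §3], the realization of the Kan $\Delta$-set of blocked families of $n$-thickenings. Product with an interval defines the suspension map $E\colon T_n\to T_{n+1}$. Write $F(\alpha)$ for its homotopy fiber at $\alpha$. The thickening $\alpha$ *compresses* if $F(\alpha)\neq\emptyset$.

### Previous results

Wall [W1] gave an EHP sequence for $\pi_0E$ when $2n\ge3k+3$ and $K$ is $(2k-n+1)$-connected; see also [AoK].

Aouina [Ao] removed the connectivity hypothesis. He defined an Euler class $e(\alpha)$ in a stable section space and proved two results:

- It is the complete obstruction to compression when $2n\ge3k+2$. (His introduction states $3k+1$, but the proof in his §5 assumes $3k+2$.)
- If $\alpha$ compresses, there is a $(2n-3k-2)$-connected map from $F(\alpha)$ to the loop space of that section space.

To my knowledge these are the best general results on $E$.

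Related compression theorems also have range restrictions. Klein's theorems for Poincaré embeddings [K2], including the recent relative version [K5], are metastable. The results of Peter [P] and Klein–Peter [KP] on embedded thickenings require connectivity hypotheses.

Convergent towers are known for three neighboring problems: the positive-degree homotopy of the space of based desuspensions of a spectrum [K3], unlinked embeddings of a fixed sectioned Poincaré space in a disk [K4], and the category of based spaces [He].

### New results

We work with $\infty$-categories, and all group actions are Borel actions. A spectrum is *$r$-connective* if its homotopy vanishes below degree $r$. The sphere spectrum is $\mathbb S$.

For a parametrized spectrum $W$ over $K$, write $\Gamma(W)$ for its limit (sections) and $p_!W$ for its colimit (homology). Let $D$ be Klein's dualizing spectrum [K1]. Its fiber at $x$ is
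$$D_x=\Gamma\big(y\mapsto\Sigma^\infty_+\Omega_x^yK\big),$$
where $\Omega_x^yK$ is the space of paths from $x$ to $y$. For a virtual vector bundle $\tau$ of rank $n$ over $K$, put
$$V_\tau=\Sigma^{-1}S^\tau\wedge D.$$
The fibers of $V_\tau$ are $(n-k-1)$-connective.

For a $\Sigma_j$-spectrum $A$, put $A\langle V\rangle=(A\wedge V^{\wedge j})_{h\Sigma_j}$. Let $\rho_j$ be the reduced standard representation of $\Sigma_j$. Let $\partial_j$ be the $j$-th Goodwillie derivative of the identity of based spaces. Nonequivariantly it is a wedge of $(j-1)!$ spheres of dimension $1-j$ [J, AM].

In §5 we construct $\Sigma_j$-spectra
$$\Lambda_j=\operatorname{fib}\big(\beta_j\colon\operatorname{Ind}_{\Sigma_{j-1}}^{\Sigma_j}\Sigma\partial_{j-1}\to\Sigma^2\partial_j\big),\qquad j\ge2,$$
independent of $K$ and $n$, and prove that
$$\Lambda_j|_{\Sigma_{j-1}}\simeq\Sigma\partial_{j-1},\qquad\Lambda_2\simeq S^{\rho_2},\qquad\Lambda_3\simeq\mathbb S\ \text{ with trivial action}.\tag{1}$$
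In particular, $\Lambda_j$ is a wedge of $(j-2)!$ spheres of dimension $3-j$. Define
$$L_j(\tau)=p_!\big(\Sigma S^{-\tau}\wedge\Lambda_j\langle V_\tau\rangle\big),\qquad M_j(\tau)=p_!\big(\Sigma S^{-\tau}\wedge(S(\rho_j)_+\wedge\Lambda_j)\langle V_\tau\rangle\big).$$
Both spectra are $c_j$-connective, where
$$c_j=j(n-k-2)-n+4.$$
Thus $c_2=n-2k$, $c_3=2n-3k-2$, $c_4=3n-4k-4$, and $c_j\to\infty$.

**Theorem 1.** *Let $\alpha$ be an $(n+1)$-thickening with tangent bundle $\xi$, and put $\tau=\xi-\mathbb R$. There is a tower*
$$F(\alpha)\to\cdots\to F^{(3)}(\alpha)\to F^{(2)}(\alpha)\to F^{(1)}(\alpha)\simeq *$$
*with the following properties.*

*(a) For each $j\ge2$ there is a fiber sequence*
$$F^{(j)}(\alpha)\to F^{(j-1)}(\alpha)\xrightarrow{\ e_j\ }\Omega^\infty\Sigma M_j(\tau).$$

*(b) The map $F(\alpha)\to F^{(j)}(\alpha)$ is $c_{j+1}$-connected, and $F(\alpha)\simeq\lim_jF^{(j)}(\alpha)$.*

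*(c) The space $\Omega^\infty\Sigma M_2(\tau)$ is Aouina's stable section space, and $e_2=\pm e(\alpha)$.*

Consequently, once $(j+1)(n-k-2)\ge n-4$, the thickening $\alpha$ compresses if and only if $e_2,\dots,e_j$ can successively be made to vanish. The case $j=2$ recovers Aouina's two theorems. The case $j=3$ reads as follows.

**Corollary.** *The secondary obstruction $e_3$ is defined on the space of nullhomotopies of $e(\alpha)$, with values in*
$$\Omega^\infty p_!\big(\Sigma^2S^{-\tau}\wedge(S(\rho_3)_+\wedge V_\tau^{\wedge3})_{h\Sigma_3}\big).$$
*There is a $(3n-4k-4)$-connected map from $F(\alpha)$ to the fiber of $e_3$. If $3n\ge4k+4$, then $\alpha$ compresses if and only if $e_3$ vanishes on some nullhomotopy of $e(\alpha)$.*

Theorem 1 comes from a description of the moduli space itself.

**Theorem 2.** *There is a tower*
$$T_n\to\cdots\to T_n^{(2)}\to T_n^{(1)}=\operatorname{Map}(K,BO),$$
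*compatible with $E$, in which $T_n\to T_n^{(j)}$ is $c_{j+1}$-connected. If $y\in T_n^{(j-1)}$ lies over $\tau$, the fiber of $T_n^{(j)}\to T_n^{(j-1)}$ at $y$ is the space of nullhomotopies of a point $\theta_j(y)\in\Omega^\infty\Sigma L_j(\tau)$. It is therefore empty or equivalent to $\Omega^\infty L_j(\tau)$.*

**Theorem 3.** *For every $j\ge2$ there is a thickening $\alpha$ of a wedge of spheres with $F^{(j-1)}(\alpha)\ne\emptyset$ and $F^{(j)}(\alpha)=\emptyset$. At no stage can the connectivity in Theorem 1(b) or Theorem 2 be increased by one in general.*

As a check, take $K$ to be a point. Then $\pi_{2n-2}L_3$ is $\mathbb Z$ for odd $n$ and $\mathbb Z/2$ for even $n$. This agrees with Haefliger's first nontrivial group of knots in codimension $n$ [H1].

### Method and credit

Surgery identifies thickenings with fiberwise *unbased* desuspensions of $V_\tau$ (§2). The relation between boundaries and $D$ is due to Klein [K1].

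In §4 we build a tower of categories for unbased spaces. It is an analogue of Heuts's tower [He], obtained by iterating a quadratic construction of Klein [K3]. Its layers do not give the sharp estimates, so in §5 we split each layer in two and combine halves of adjacent layers. This produces $\Lambda_j$, whose definition is modeled on the Whitehouse representation [RW].

The examples for Theorem 3 are suggested by Haefliger's higher-dimensional Brunnian links [H2].

## 2. A homotopy model for thickenings

Write $\operatorname{Hom}_K$ for the mapping spectrum of parametrized spectra over $K$.

**Lemma 2.1.** *There are natural equivalences*
$$\operatorname{Hom}_K(V_\tau,W)\simeq p_!(\Sigma S^{-\tau}\wedge W),\tag{2}$$
$$\Gamma(W)\xrightarrow{\ \simeq\ }\operatorname{Hom}_K(V_\tau,W\wedge V_\tau),\qquad t\mapsto t\wedge\mathrm{id}.\tag{3}$$

*Proof.* Let $A$ be built from finitely many generators $x_!\mathbb S=(y\mapsto\Sigma^\infty_+\Omega_x^yK)$. The functor $\operatorname{Hom}_K(A,-)$ preserves colimits, so it has the form $p_!(A^\vee\wedge-)$. The identity of $A$ gives a class $\mathbb S\to p_!(A^\vee\wedge A)$.

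This class also induces a map $\operatorname{Hom}_K(A^\vee,W)\to p_!(W\wedge A)$, natural and exact in $A$. It is an equivalence for $A=x_!\mathbb S=A^\vee$, and hence for all such $A$.

Since $K$ is finite, we may take $A$ to be the constant sphere spectrum. Then $A^\vee=D$. In the composite
$$\Gamma(W)\to\operatorname{Hom}_K(D,W\wedge D)\to p_!(W\wedge D),$$
the second map and the composite are equivalences. So is the first map. Twisting by the invertible object $\Sigma^{-1}S^\tau$ gives (2) and (3). ∎

For an unbased space $X$, put
$$V(X)=\operatorname{fib}(\Sigma^\infty_+X\to\mathbb S).$$
Let $\mathcal T_n$ be the space of triples $(\tau,X,\phi)$, where $\tau$ is a virtual bundle of rank $n$ over $K$, $X$ is a family of simply connected spaces over $K$, and $\phi\colon V_\tau\simeq V(X)$.

**Proposition 2.2.** *There is an equivalence $T_n\simeq\mathcal T_n$. Under it, $E$ adds a trivial line to $\tau$ and takes the fiberwise unreduced suspension of $X$.*

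We use Wall's $\pi$-$\pi$ theorem [W3, Theorem 3.3] in its relative form. Let $(Z;Z_0,Z_1)$ be a finite simple Poincaré triad of dimension $\ge6$, with $Z_1$ and $Z$ connected and $\pi_1Z_1\cong\pi_1Z$. A degree one normal map to this triad which is a simple equivalence over $(Z_0,\partial Z_0)$ is normally bordant, relative to that part, to a simple equivalence of triads.

*Proof.* **Interpreting $\phi$.** Let $\pi=\pi_1K$, and let $|X|\to K$ be the total space of $X$. By (2), a map $\phi\colon V_\tau\to V(X)$ is the same as a map
$$\gamma\colon\mathbb S\to p_!(S^{-\tau}\wedge\Sigma V(X))=\operatorname{cofib}\big(|X|^{-\tau}\to K^{-\tau}\big).$$
On homology with $\mathbb Z\pi$ coefficients, $\phi$ induces cap product with the Hurewicz–Thom image of $\gamma$:
$$H^*(K;\mathbb Z\pi)\to H_{n-*}(K,|X|;\mathbb Z\pi).$$
The cofiber of $\phi$ is fiberwise bounded below. By the Hurewicz theorem, $\phi$ is therefore an equivalence exactly when this cap product is an isomorphism.

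Thus $\mathcal T_n$ is the space of 2-connected Poincaré pairs $(K,|X|)$ equipped with a stable vector bundle and a degree one collapse map.

**The map.** For a thickening $N$, duality and the relative Hurewicz theorem show that $(N,\partial N)$ is $(n-k-1)$-connected. So the fibers of $\partial N\to N$ are simply connected.

For an $i$-simplex $N$ of $T_n$, write $\partial_1N$ for the part of its boundary complementary to the faces. By induction over simplices, choose neat embeddings in $\Delta^i\times[0,\infty)\times\mathbb R^\infty$ and tubular neighborhoods, compatibly with faces. These choices are unique up to homotopy by general position.

Each simplex now gives a pair $(N,\partial_1N)$ with $N\simeq K$, a normal bundle, and a Pontryagin–Thom collapse. Face inclusions induce equivalences of these data. This defines $T_n\to\mathcal T_n$. The assertion about $E$ holds because $\partial(N\times I)$ is the fiberwise suspension of $\partial N\to N$, and the product embedding suspends the collapse.

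**It is an equivalence.** For $i\ge0$, take a map $\partial\Delta^i\to T_n$ of $\Delta$-sets and an extension over $\Delta^i$ of its image in $\mathcal T_n$. Since $T_n$ is Kan, it suffices to realize the extension by a simplex, up to homotopy relative to the boundary.

The given faces glue to a manifold $N_0$, simple homotopy equivalent to $K\times\partial\Delta^i$. The extension gives a Poincaré triad
$$(Z;N_0,Z_1)\simeq(K\times\Delta^i;\ K\times\partial\Delta^i,\ |X|\times\Delta^i)$$
of dimension $n+i$, with a bundle and a collapse extending those of $N_0$.

Give $Z$ the simple type of $K$. By duality, $C_*(Z,N_0\cup Z_1;\mathbb Z\pi)$ is equivalent to a finite free complex. Hence so is $C_*(Z_1;\mathbb Z\pi)$. Since $\pi_1Z_1=\pi$, the space $Z_1$ is homotopy finite [W2].

The simple type of $Z_1$ can be changed by any element of $\operatorname{Wh}(\pi)$. Choose it so that $C^{n+i-*}(Z)\to C_*(Z,N_0\cup Z_1)$ is simple. The dual map is then simple too. As $N_0$ is a manifold, the sum formula for torsion shows that the triad is a simple Poincaré triad.

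Transversality relative to $N_0$ gives a degree one normal map $(N;N_0,\partial_1N)\to(Z;N_0,Z_1)$. By the $\pi$-$\pi$ theorem we may take it to be a simple equivalence.

To see that $N$ is a simplex of $T_n$, it remains to check that $\partial_1N'\to\partial_1N$ is simple for each codimension one face $N'$. The union of the other faces includes into $N$ by a simple equivalence. By duality, so does $N'\cup\partial_1N$. Since $N'\to N$ is simple, excision gives the claim.

Finally, the normal bordism gives the required homotopy of collapse maps relative to $\partial\Delta^i$. ∎

## 3. Two tools

### Taylor approximation

Let $\mathrm{Sp}^+$ be the category of bounded below spectra. Every category $\mathcal C$ below has pushouts and a terminal object $*$, and comes with a functor $V\colon\mathcal C\to\mathrm{Sp}^+$ preserving them. The category $\mathcal S$ of unbased spaces is an example.

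For a finite set $U$, let $Y*U$ be the pushout of $|U|$ copies of $Y\to *$. For a functor $J\colon\mathcal C\to\mathrm{Sp}$, Goodwillie's construction [Go] is
$$t_mJ(Y)=\lim_{\emptyset\ne U\subset\{0,\dots,m\}}J(Y*U),\qquad P_mJ=\operatorname{colim}_i\,t_m^iJ.$$
It is exact in $J$, and there are natural maps $J\to P_mJ\to P_{m-1}J$.

Call $J$ *$m$-small* if there is a constant $C$ such that, for all large $r$, the spectrum $J(Y)$ is $(mr-C)$-connective whenever $V(Y)$ is $r$-connective. Call $J$ *standard of degree $d$* if $J\simeq A\langle V\rangle$ for a bounded below $\Sigma_d$-spectrum $A$. We use three facts.

**(P1)** A standard functor of degree $d$ is $d$-small, and $J\simeq P_mJ$ for $m\ge d$. The second assertion holds because $A\langle-\rangle$ is $d$-excisive.

**(P2)** If $J$ is $(m+1)$-small, then $P_mJ=0$. Indeed, for large $i$ the spectrum $t_m^iJ(Y)$ is $((m+1)(r+i)-C-mi)$-connective.

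**(P3)** Suppose $J\to J'$ has $(m+1)$-small fiber and $H$ is standard of degree $m$. Then every map $J\to H$ extends to $J'$, uniquely up to homotopy. This follows by applying $P_m$ and using (P1) and (P2).

We also use Goodwillie's classification [Go, §§3–5], [L, §§6.1.2, 6.1.4]. For $d\ge1$, the assignment $A\mapsto A\langle V\rangle$ is an equivalence from $\Sigma_d$-spectra to $d$-homogeneous functors $\mathcal S\to\mathrm{Sp}$ preserving filtered colimits. The same holds for based spaces.

### Adjoining a nullhomotopy

Let $o\colon u\to\Sigma H$ be a map of functors $\mathcal C\to\mathrm{Sp}$, where $u$ preserves pushouts and $H(*)=0$. Let $\mathcal C[o]$ be the category of objects $Y$ together with a nullhomotopy of $o_Y$. Precisely, a lift of a diagram $Y\colon I\to\mathcal C$ to $\mathcal C[o]$ is a nullhomotopy of the natural transformation $oY$. Equivalently, it is a section of $\operatorname{fib}(oY)\to uY$.

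Given two objects with sections and a map $Y\to Y'$ in $\mathcal C$, the two sections have a difference $uY\to HY'$. The lifts of the map to $\mathcal C[o]$ are the nullhomotopies of this difference.

It follows that $\mathcal C[o]\to\mathcal C$ is conservative. It creates the terminal object, because $H(*)=0$. It also creates every colimit preserved by $u$, because a nullhomotopy of a map out of $\operatorname{colim}uY_i$ is a compatible family of nullhomotopies on the $uY_i$.

## 4. A tower for unbased spaces

Let $\mathcal C_1=\mathrm{Sp}^+_{/\mathbb S}$. Write an object as $u(Y)\to\mathbb S$, with fiber $V(Y)$. Put
$$H_j=\Sigma\partial_j\langle V\rangle.$$
We will construct categories $\mathcal C_j=\mathcal C_{j-1}[o_j]$ for suitable maps $o_j\colon u\to\Sigma H_j$. We suppress forgetful functors from the notation.

By §3, each $\mathcal C_j$ comes with an adjunction
$$\Phi\colon\mathcal S\rightleftarrows\mathcal C_j\colon R_j,\qquad\Phi X=\operatorname{colim}_X*,\qquad R_jY=\operatorname{Map}(*,Y).$$
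We have $u\Phi=\Sigma^\infty_+$, so the counit gives a map $\varepsilon_j\colon\Sigma^\infty_+R_j\to u$. Set $R_0=*$.

**Proposition 4.1.** *The maps $o_j$ can be chosen so that the following hold for all $j\ge1$.*

*(i) There is a natural fiber sequence $R_jY\to R_{j-1}Y\xrightarrow{\chi_j}\Omega^\infty H_jY$ for $Y\in\mathcal C_j$.*

*(ii) If $V(Y)$ is $r$-connective with $r\ge2$, the fiber of $\varepsilon_j$ is $((j+1)(r-1)+1)$-connective.*

*(iii) The unit $\mathrm{id}\to R_j\Phi$ is the $j$-th Taylor approximation of the identity of $\mathcal S$.*

If $V(Y)$ is $r$-connective with $r\ge2$, then $\partial_l\langle V(Y)\rangle$ is $(l(r-1)+1)$-connective. So (i) implies that $R_jY$ is $(r-1)$-connected.

We need three lemmas. Write $\operatorname{Sym}^aV=(V^{\wedge a})_{h\Sigma_a}$.

**Lemma 4.2.** *The Taylor tower of $\Sigma^\infty_+R_1$ on $\mathcal C_1$ has layers $\operatorname{Sym}^aV$ for $a\ge0$, and its linear approximation is $\varepsilon_1$. If $V$ is $r$-connective with $r\ge1$, the map to the $a$-th stage has $(a+1)r$-connective fiber.*

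*Proof.* The pointed objects of $\mathcal C_1$ are those of the form $\mathbb S\oplus V$. On them the functor is $\Sigma^\infty_+\Omega^\infty V$, for which these statements are known [AhK], [K3, §3].

Homogeneous functors of positive degree are determined by their restrictions to pointed objects [L, Proposition 6.1.2.11]. This identifies the layers. If $V(Y)$ is 1-connective, then $uY\to\mathbb S$ has a section. So the connectivity estimates, including the one for $\varepsilon_1$, follow objectwise from the pointed case. ∎

**Lemma 4.3.** *Assume (i) up to index $i$. For every $m$, the functor $\Sigma^\infty_+R_i$ has a finite filtration with quotients of two kinds:*

- *standard functors of degree $\le m$;*
- *functors that are $((m+1)(r-1)+1)$-connective whenever $V$ is $r$-connective with $r\ge2$.*

*Consequently the fiber of $\Sigma^\infty_+R_i\to P_m\Sigma^\infty_+R_i$ has this connectivity.*

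*Proof.* For $x\in R_{i-1}Y$, let $Y_x\in\mathcal C_1$ be the fiber of $\chi_i(x)\colon\mathbb S\to H_iY$. Then $V(Y_x)=\partial_i\langle V(Y)\rangle$, independently of $x$. By (i), naturally in $Y$,
$$\Sigma^\infty_+R_iY=\operatorname{colim}_{x\in R_{i-1}Y}\Sigma^\infty_+R_1Y_x.$$
Apply Lemma 4.2 inside the colimit. We get a filtration with an $(m+1)r$-connective remainder and quotients
$$\Sigma^\infty_+R_{i-1}Y\wedge\operatorname{Sym}^a(\partial_i\langle V\rangle),\qquad0\le a\le m.$$

Repeat with $R_{i-1},\dots,R_1$. The remainders are smashed with connective spectra, so they are of the second kind. The other quotients are $\bigwedge_l\operatorname{Sym}^{a_l}(\partial_l\langle V\rangle)$. Such a functor is standard of degree $w=\sum la_l$, and it is $(w(r-1)+1)$-connective if $w>0$. So it is of the first kind if $w\le m$ and of the second kind otherwise.

The last assertion follows from (P1), (P2) and the exactness of $P_m$. ∎

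**Lemma 4.4.** *Assume (i) and (ii) up to index $i$, and let $d\ge1$. On $\mathcal C_i$, a finite extension of standard functors of degree $d$ is standard. Every map between standard functors of degree $d$ is homotopic to one induced by a map of coefficient spectra.*

*Proof.* If $V(Y)$ is $r$-connective with $r\ge2$, then $V(\Phi R_iY)\to V(Y)$ is a map of $r$-connective spectra with $(2r-1)$-connective fiber. Hence $J\Phi R_i\to J$ has $(d+1)$-small fiber when $J$ is standard of degree $d$. The same then holds for any finite extension $J$ of such functors.

For such an extension, Goodwillie's classification gives $J\Phi\simeq A\langle V\rangle$ with $A$ bounded below. Therefore
$$J\simeq P_dJ\simeq P_d(J\Phi R_i)\simeq P_d\big(A\langle V\Phi R_i\rangle\big)\simeq A\langle V\rangle.$$

Similarly, a map of standard functors restricts along $\Phi$ to a map induced by some map $\beta$ of coefficients. By naturality it agrees with $\beta\langle V\rangle$ after precomposition with $J\Phi R_i\to J$. Now apply (P3). ∎

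*Proof of Proposition 4.1.* The space $R_1Y$ of sections of $uY\to\mathbb S$ is the space of nullhomotopies of the connecting map $\mathbb S\to\Sigma V=H_1$. This is (i) for $j=1$. Lemma 4.2 gives (ii), and the argument for (iii) below applies also to $j=1$.

Let $j\ge2$. On $\mathcal C_{j-1}$ put
$$G_j=P_j\Sigma^\infty_+R_{j-1}.$$
By induction, $\varepsilon_{j-1}$ identifies $P_{j-1}\Sigma^\infty_+R_{j-1}$ with $u$. Let $H$ be the fiber of $G_j\to u$. By Lemma 4.3 with $m=j$, it is a finite extension of standard functors of degree $j$. By Lemma 4.4, $H\simeq A\langle V\rangle$ for some bounded below $A$.

Let $o_j\colon u\to\Sigma H$ be the connecting map. An object of $\mathcal C_j=\mathcal C_{j-1}[o_j]$ is thus an object $Y$ with a section $s\colon uY\to G_jY$.

The section determines a retraction $G_jY\to HY$. Let $\chi_j$ be adjoint to $\Sigma^\infty_+R_{j-1}Y\to G_jY\to HY$. Since $G_j(*)=u(*)=\mathbb S$, the description of mapping spaces in §3 gives a fiber sequence
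$$R_jY\to R_{j-1}Y\xrightarrow{\chi_j}\Omega^\infty HY.\tag{4}$$

Suppose $V(Y)$ is $r$-connective with $r$ large. Below, $C$ denotes constants independent of $Y$ and $r$. The space $R_jY$ is $(r-1)$-connected and $HY$ is $(jr-C)$-connective.

By Ganea's theorem [Ga], the map from the cofiber of $R_jY\to R_{j-1}Y$ to $\Omega^\infty HY$ has fiber the join $R_jY*\Omega^{\infty+1}HY$. That map is therefore $((j+1)r-C)$-connected. Also, $\Sigma^\infty\Omega^\infty HY\to HY$ is $(2jr-C)$-connected. So the first map in
$$\Sigma^\infty_+R_j\to\operatorname{fib}(\Sigma^\infty_+R_{j-1}\to H)\to\operatorname{fib}(G_j\to H)\simeq u$$
has $(j+1)$-small fiber. The second map does too, by Lemma 4.3. The composite is $\varepsilon_j$, so $\varepsilon_j$ has $(j+1)$-small fiber.

The unit $X\to R_j\Phi X$ is stably a section of $\varepsilon_j$. By the Hurewicz theorem it is $((j+1)r-C)$-connected when $X$ is $(r-1)$-connected and $r$ is large. By (4) and induction, $R_j\Phi$ is $j$-excisive. These two properties characterize the $j$-th Taylor approximation [Go, §1], which proves (iii).

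On based spaces, (4) now identifies the $j$-th layer of the identity with $\Omega^\infty\Sigma^{-1}A\langle V\rangle$. Hence $A\simeq\Sigma\partial_j$, which proves (i).

Finally, (P2) gives $P_j\Sigma^\infty_+R_j\simeq u$. So (ii) follows from Lemma 4.3 with $i=m=j$. ∎

**Proposition 4.5.** *The functor $\Phi$ is an equivalence from simply connected spaces to the full subcategory of $\lim_j\mathcal C_j$ on the objects with $V$ 2-connective.*

*Proof.* The right adjoint is $R_\infty=\lim_jR_j$. Let $V(Y)$ be 2-connective. By (i), the space $R_\infty Y$ is simply connected and $R_\infty Y\to R_jY$ is $(j+2)$-connected. By (ii), $\Sigma^\infty_+R_\infty Y\to uY$ is then $(j+2)$-connected for every $j$. Since $u$ is conservative, the counit is an equivalence.

For simply connected $X$, the triangle identity shows that the unit is a homology equivalence of simply connected spaces. So it is an equivalence too. ∎

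## 5. Regrouping the tower

Let $\bar o_j\colon V\to u\to\Sigma H_j$ be the restriction of $o_j$. Define
$$\mathcal B_1=\mathrm{Sp}^+,\qquad\mathcal B_j=\mathcal C_{j-1}[\bar o_j]\quad(j\ge2).$$
These categories interleave with the previous ones:
$$\cdots\to\mathcal C_j\xrightarrow{q}\mathcal B_j\to\mathcal C_{j-1}\xrightarrow{q}\mathcal B_{j-1}\to\cdots.$$

On $\mathcal B_j$, the nullhomotopy of $\bar o_j$ factors $o_j$ through a natural map $u/V=\mathbb S\to\Sigma H_j$. Let $b_j$ be its fiber. There is a cofiber sequence
$$H_j\to b_j\to\mathbb S,$$
and we regard $b_j$ also as a functor to $\mathcal C_1$.

A lift of a diagram from $\mathcal B_j$ to $\mathcal C_j$ is a section of $b_j\to\mathbb S$. Thus $q$ is the left fibration classified by $R_1b_j$. This also holds for $j=1$, with $b_1=\mathbb S\oplus\Sigma V$.

Since $V(*)=0$, we have $\operatorname{Map}_{\mathcal B_j}(*,qY)=R_{j-1}Y$. So for $Y\in\mathcal C_j$ the left fibration gives a fiber sequence
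$$R_jY\to R_{j-1}Y\to R_1b_j(qY).\tag{5}$$
The second map depends only on $qY$, and the fiber is taken at the point given by $Y$.

**Proposition 5.1.** *For $j\ge2$ there are a map $\beta_j$ as in §1, a natural map $\theta_j\colon V\to\Sigma\Lambda_j\langle V\rangle$ on $\mathcal B_{j-1}$, and a functor*
$$\mathcal B_j\to\mathcal B_{j-1}[\theta_j]$$
*over $\mathcal B_{j-1}$ that preserves pushouts and terminal objects. If $Y\colon K\to\mathcal B_{j-1}$ has $V(Y)\simeq V_\tau$, this functor induces an equivalence on spaces of lifts of $Y$.*

*Proof.* Write $b=b_{j-1}$. The source and target of $\bar o_j\colon V\to\Sigma H_j$ are both pulled back along $q\colon\mathcal C_{j-1}\to\mathcal B_{j-1}$. Left Kan extension along a left fibration is computed by colimits over its fibers. So $\bar o_j$ is adjoint to a map of functors on $\mathcal B_{j-1}$,
$$\Sigma^\infty_+R_1b\wedge V\to\Sigma H_j.$$

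By Lemma 4.2, the fiber of $\varepsilon_1\wedge V\colon\Sigma^\infty_+R_1b\wedge V\to b\wedge V$ is $(2(j-1)+1)$-small. Since $2j-1\ge j+1$, (P3) gives an extension
$$\kappa\colon b\wedge V\to\Sigma H_j.$$
Consequently, a lift of a diagram from $\mathcal B_{j-1}$ to $\mathcal B_j$ consists of
$$\text{a section }t\text{ of }b\to\mathbb S\quad\text{and a nullhomotopy of }\kappa\circ(t\wedge V).\tag{6}$$

Let $\kappa_0\colon H_{j-1}\wedge V\to\Sigma H_j$ be the restriction of $\kappa$. Its source and target are standard of degree $j$, with coefficients $\operatorname{Ind}_{\Sigma_{j-1}}^{\Sigma_j}\Sigma\partial_{j-1}$ and $\Sigma^2\partial_j$. By Lemma 4.4, its pullback to $\mathcal C_{j-1}$ is induced by a map $\beta_j$ of these coefficients.

By adjunction, $\kappa_0$ and $\beta_j\langle V\rangle$ agree after precomposition with the projection
$$\Sigma^\infty_+R_1b\wedge H_{j-1}\wedge V\to H_{j-1}\wedge V.$$
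This projection has $(2j-1)$-small fiber. By (P3), $\kappa_0\simeq\beta_j\langle V\rangle$ on $\mathcal B_{j-1}$.

Put $Q_j=\operatorname{fib}\kappa$. The composite $Q_j\to b\wedge V\to V$ has fiber $\operatorname{fib}\kappa_0\simeq\Lambda_j\langle V\rangle$. Let $\theta_j$ be its connecting map. A lift of a diagram to $\mathcal B_{j-1}[\theta_j]$ consists of
$$\text{a section }\sigma\text{ of }b\wedge V\to V\quad\text{and a nullhomotopy of }\kappa\circ\sigma.\tag{7}$$

Setting $\sigma=t\wedge V$ defines the functor. It preserves pushouts and terminal objects because these are created in $\mathcal B_{j-1}$ on both sides.

Finally, suppose the diagram is indexed by $K$ and $V\simeq V_\tau$. Apply (3) with $W=b$ and with $W=\mathbb S$. It follows that $t\mapsto t\wedge V$ is an equivalence between the spaces of sections in (6) and (7). ∎

**Proposition 5.2.** *The spectra $\Lambda_j$ satisfy (1).*

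*Proof.* Nonequivariantly, the source of $\Sigma^{-1}\beta_j$ is a wedge of $j$ copies of $\partial_{j-1}$, indexed by $i=1,\dots,j$. We claim that the copies with $i<j$ map onto $\pi_{2-j}\Sigma\partial_j$.

**Step 1: $\beta_j$ comes from a principal action.** Let $X$ be a wedge of $j$ spheres $S^r$, with $r$ large and inclusions $x_1,\dots,x_j$. Put $Y=\Phi X\in\mathcal C_{j-1}$ and $X'=R_{j-1}Y$.

The fiber of $q$ through $Y$ is $\Omega^\infty H_{j-1}=B\Pi$, where $\Pi=\Omega^{\infty+1}H_{j-1}$. So $\Pi$ acts on $Y$, and hence on $X'$. By (5), this is the action of a principal fibration
$$\Pi\to X'\to R_{j-2}Y.$$

Over $B\Pi$, the map $\bar o_j$ classifies an extension of the constant family $V$ by the constant family $H_j$. At the basepoint the extension is split by the section $s$ coming from the unit $X\to X'$. The restriction of the classifying map along $\Sigma\Pi\to B\Pi$ is, up to sign, the suspension of the clutching difference $(g,v)\mapsto gs(v)-s(v)$.

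The map $\Sigma^\infty_+X'\to G_jY$ is $\Pi$-equivariant by naturality. So this difference is the composite
$$\delta\colon\Sigma^\infty\Pi\wedge\Sigma^\infty X\to\Sigma^\infty(\Pi\times X)\xrightarrow{\text{action}}\Sigma^\infty X'\xrightarrow{\chi_j}H_j,$$
where the first map is the usual stable splitting. On the other hand, the classifying map is $\kappa\circ(\varepsilon_1\wedge V)$. Thus, up to sign, $\delta$ also equals
$$\Sigma^\infty\Pi\wedge V\xrightarrow{\text{counit}}\Sigma^{-1}H_{j-1}\wedge V\xrightarrow{\Sigma^{-1}\beta_j\langle V\rangle}H_j.\tag{8}$$

**Step 2: Whitehead products.** Let $\epsilon_i\colon X\to X$ collapse the $i$-th sphere. On any abelian group depending functorially on $X$, the projector $\prod_i(1-\epsilon_i)$ cuts out the cross-effect summand, which we mark by "cr".

Put $d=j(r-1)+2$. For every $\Sigma_j$-spectrum $A$ we have $\pi_d(A\langle V\rangle)^{\rm cr}=\pi_{2-j}A$.

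For large $r$, Proposition 4.1 shows that $\chi_j$ induces an isomorphism $\pi_d(X',X)\cong\pi_dH_j$. Since $R_{j-1}\Phi$ is $(j-1)$-excisive, $\pi_*(X')^{\rm cr}=0$. Therefore
$$\pi_d(H_j)^{\rm cr}\cong\pi_d(X',X)^{\rm cr}\cong\pi_{d-1}(X)^{\rm cr}.\tag{9}$$

By Hilton's theorem [Hi], the last group is generated by the Whitehead products involving each $x_i$ exactly once. By the Jacobi identity, it is generated by the products $[w,x_i]$ with $i<j$, where $w$ is a product involving each of the other $j-1$ letters once.

Such a class $w\in\pi_{d-r}X$ lies in a $(j-1)$-fold cross-effect, so it vanishes in $R_{j-2}Y$. Its image in $X'$ therefore lifts to some $\tilde w\in\pi_{d-r}\Pi$. The action gives a map $S^{d-r}\times S^r\to X'$ extending $w\vee x_i$.

The top cell of this map defines a class in $\pi_d(X',X)$. Its boundary is $\pm[w,x_i]$, and its image in $\pi_dH_j$ is $\pm\delta_*(\tilde w\wedge x_i)$.

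Now apply the cross-effect projector and use (8). The element corresponding to $[w,x_i]$ under (9) lies in the image of the $i$-th copy of $\partial_{j-1}$, the one in which the last factor $V$ contributes the $i$-th sphere. This proves the claim.

**Step 3: conclusion.** The copies with $i<j$ form a wedge of $(j-1)!$ spheres of dimension $2-j$, and so does $\Sigma\partial_j$. By the claim, the map between them is an equivalence. These copies form a $\Sigma_{j-1}$-invariant summand. Projection onto the remaining copy therefore gives $\Lambda_j|_{\Sigma_{j-1}}\simeq\Sigma\partial_{j-1}$.

For $j=2,3$ we use the partition complex description of $\partial_j$ [AM]. It gives $\partial_2=S^{-1}$ with trivial action, and
$$\Sigma^2\partial_3=\operatorname{cofib}(\mathbb S\xrightarrow{\text{diagonal}}\mathbb S^{\oplus3})$$
with the permutation action.

Equivariant maps $\Sigma\mathbb S[\Sigma_2]\to S^1$ are classified by $\mathbb Z$. Since $\beta_2$ is surjective on bottom homotopy, it is the fold map up to sign. Its fiber is $S^{\rho_2}$.

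The restriction of $\Sigma^2\partial_3$ to $\Sigma_2$ is $\mathbb S[\Sigma_2]$. So equivariant maps $\mathbb S^{\oplus3}\to\Sigma^2\partial_3$ are classified by $\pi_0(\mathbb S[\Sigma_2]^{h\Sigma_2})=\mathbb Z$. Both $\beta_3$ and the quotient map are surjective on $\pi_0$, so both are generators. Hence $\Lambda_3\simeq\mathbb S$ with trivial action. ∎

## 6. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Let $T_n^{(j)}$ be the space of triples $(\tau,Y,\phi)$, where $\tau$ has rank $n$, $Y\colon K\to\mathcal B_j$ is a diagram, and $\phi\colon V_\tau\simeq V(Y)$. Then $T_n^{(1)}\simeq\operatorname{Map}(K,BO)$.

We have $\lim\mathcal B_j=\lim\mathcal C_j$, and $V_\tau$ is 2-connective because $n-k\ge3$. Propositions 2.2 and 4.5 therefore give
$$T_n\simeq\lim_jT_n^{(j)}.$$

By Proposition 5.1, the fiber of $T_n^{(j)}\to T_n^{(j-1)}$ at $y$ is the space of nullhomotopies of
$$\theta_j(y)\in\Omega^\infty\operatorname{Hom}_K\big(V_\tau,\Sigma\Lambda_j\langle V_\tau\rangle\big).$$
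By (2), this ambient space is $\Omega^\infty\Sigma L_j(\tau)$.

The spectrum $L_j(\tau)$ is $c_j$-connective, because
$$(1-n)+(3-j)+j(n-k-1)=c_j.$$
So $T_n^{(j)}\to T_n^{(j-1)}$ is $c_j$-connected. Since the $c_j$ increase to infinity, $T_n\to T_n^{(j)}$ is $c_{j+1}$-connected.

All functors in the tower preserve pushouts and terminal objects, so they commute with the unreduced suspension $SY=*\sqcup_Y*$. Hence $(\tau,Y,\phi)\mapsto(\tau\oplus\mathbb R,SY,\Sigma\phi)$ is a map of towers with limit $E$. ∎

*Proof of Theorem 1(a) and (b).* Let $F^{(j)}(\alpha)$ be the fiber of $T_n^{(j)}\to T_{n+1}^{(j)}$ at the image of $\alpha$. The map on first stages is an equivalence. So $F^{(1)}(\alpha)$ is contractible, and the bundle is fixed to be $\tau=\xi-\mathbb R$.

By Proposition 5.1 we may compute the effect of suspension on the $j$-th layer in $\mathcal B_{j-1}[\theta_j]$. There, suspension takes $\theta_j(Y)$ and its nullhomotopy, suspends them, and composes with the map induced by the canonical transformation
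$$a\colon\Sigma\Lambda_j\langle V\rangle\to\Lambda_j\langle\Sigma V\rangle.$$
This follows from the naturality of $\theta_j$ on the pushout square defining $SY$.

The map $a$ comes from the diagonal $S^1\to S^j=S^1\wedge S^{\rho_j}$. So the cofiber sequence $S(\rho_j)_+\to S^0\to S^{\rho_j}$ gives a fiber sequence
$$M_j(\tau)\to L_j(\tau)\xrightarrow{a_*}L_j(\tau\oplus\mathbb R).\tag{10}$$

A point of $F^{(j-1)}(\alpha)$ consists of $y\in T_n^{(j-1)}$ and a path from $Ey$ to the image of $\alpha$. It determines $\theta_j(y)$. The image of $\alpha$ in $T_{n+1}^{(j)}$ supplies a nullhomotopy of $a_*\theta_j(y)$. By (10), these data form a point of $\Omega^\infty\Sigma M_j(\tau)$, and this defines $e_j$.

A lift to $F^{(j)}(\alpha)$ is a nullhomotopy of $\theta_j(y)$ compatible with the given one of $a_*\theta_j(y)$. That is the same as a nullhomotopy of $e_j$, which proves (a).

Fibers commute with limits and $M_j(\tau)$ is $c_j$-connective, so (b) follows as in Theorem 2. ∎

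*Proof of Theorem 1(c).* Let $X$ be the family of fibers of $\partial N\to N$ for $\alpha$, so that $V(X)\simeq V_\xi$. Aouina identifies his section space with $\Omega^\infty\Gamma(\Sigma V(X))$ and defines $e(\alpha)$ as the difference of the two poles of $SX$ [Ao, §5]. Up to sign, this difference is the connecting map $e\colon\mathbb S\to\Sigma V(X)$ of $\Sigma^\infty_+X\to\mathbb S$. The section of $b_1=\mathbb S\oplus\Sigma V$ determined by $\alpha$ is $t=(1,e)$.

For $U\in\mathrm{Sp}^+$, the canonical maps
$$\Sigma Q_2(\Sigma^{-1}U)\to Q_2(U)\quad\text{and}\quad\Sigma\Lambda_2\langle\Sigma^{-1}U\rangle\to\Lambda_2\langle U\rangle$$
have the same cofiber. The second is induced by $S^0\to S^{\rho_2}=\Lambda_2$, so this cofiber is $\Sigma U\wedge U$. Let $\psi'\colon Q_2(U)\to\Sigma U\wedge U$ be the cofiber map.

If $\sigma_\alpha\colon V_\xi\to Q_2(V_\xi)$ is the section determined by $\alpha$, then by construction
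$$e_2=\pm\psi'\sigma_\alpha\in\Omega^\infty\operatorname{Hom}_K(V_\xi,\Sigma V_\xi\wedge V_\xi)=\Omega^\infty\Sigma M_2(\tau).$$
By (3), this space is $\Omega^\infty\Gamma(\Sigma V_\xi)$, which is Aouina's section space.

There is a second natural map, the projection
$$\psi\colon Q_2(U)\to(\mathbb S\oplus\Sigma U)\wedge U\to\Sigma U\wedge U.$$
It satisfies $\psi\sigma_\alpha=e\wedge\mathrm{id}$. So it suffices to prove $\psi\simeq\pm\psi'$.

On $\Lambda_2\langle U\rangle$, both maps come from equivariant maps $S^{\rho_2}\to\Sigma\mathbb S[\Sigma_2]$ that are split injective on homology. Equivariant maps with this source and target are classified by $\mathbb Z$, so the two agree up to sign. After adjusting the sign, $\psi-\psi'$ factors through a natural map $\eta_U\colon U\to\Sigma U\wedge U$.

Every such $\eta$ is null. Indeed, naturality for the diagonal gives
$$\eta_U\simeq\Sigma(\mathrm{pr}_1\wedge\mathrm{pr}_2)\circ\eta_{U\oplus U}\circ(\mathrm{in}_1+\mathrm{in}_2).$$
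Both summands vanish by naturality, since $\mathrm{pr}_2\mathrm{in}_1=0=\mathrm{pr}_1\mathrm{in}_2$. ∎

## 7. Proof of Theorem 3

Fix $j\ge2$ and $h\ge j$. Put
$$k=(j-1)h+2,\qquad m=jh+4,\qquad K=\bigvee_{i=1}^jS^k.$$
In dimension $n=m$ we have $c_j=0$ and $c_{j+1}=h$.

Let $\alpha_0$ be the boundary connected sum of $j$ copies of $S^k\times D^{m-k}$. It compresses, and its tangent bundle $\tau$ is trivial. Let $y$ be its image in $T_m^{(j-1)}$.

Each $\lambda\in\pi_0L_j(\tau)$ changes the lift of $y$ given by $\alpha_0$ to another lift in $T_m^{(j)}$. Since $c_{j+1}\ge0$, the new lift is realized by a thickening $\alpha_\lambda$. We show that for some $\lambda$, no such $\alpha_\lambda$ compresses.

**Homotopy groups.** The cells of $K$ give a fiber sequence
$$\bigoplus_{i=1}^j\Sigma^{-k}\Sigma^\infty_+\Omega K\to D_x\to\Sigma^\infty_+\Omega K.$$
So the fibers of $V=V_\tau$ are of finite type. Their homology is $\mathbb Z^j$ in degree $h+1$, and all their other homology lies in degrees $\ge h+k$.

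Hence the fibers of $\partial_l\langle V\rangle$ are of finite type, with rational homotopy only in degree $lh+1$ and in degrees $\ge lh+k$. Since $K$ has cells only in dimensions $0$ and $k$, we obtain three facts.

1. For $1\le l\le j-2$, the group $\pi_0\Gamma(\partial_l\langle V\rangle)$ is finite, because $0<lh+1<k<lh+k$.
2. The group $\pi_0\operatorname{Hom}_K(V,H_j)$ is rationally zero. By (2) it is $\pi_0p_!(\Sigma^{1-m}H_j)$, and the fibers of $\Sigma^{1-m}H_j$ have rational homotopy only in degree $-1$ and in degrees $\ge k-2>0$.
3. The group $\pi_0L_j(\tau)$ is rationally nonzero. Its rationalization is $(\pi_{3-j}\Lambda_j\otimes(\mathbb Q^j)^{\otimes j})_{\Sigma_j}$, with Koszul signs. The tensors using each basis vector once contribute a summand of rank $(j-2)!$.

There is a fiber sequence
$$\operatorname{Hom}_K(V,H_j)\to L_j(\tau)\to\Gamma(H_{j-1}),$$
by the definition of $\Lambda_j$ and (3). By facts 2 and 3, its second map has infinite image on $\pi_0$. So as $\lambda$ varies, the section $t_\lambda$ of $b_{j-1}$ in (6) runs through infinitely many homotopy classes.

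**A thickening that does not compress.** Suppose $\alpha_\lambda$ compresses. Then its boundary family $X$ has a section over $K$, and so does $R_{j-1}\Phi X$. By (5), $t_\lambda$ is homotopic to the image of a section of $R_{j-2}\Phi X$. This last family and its map to $R_1b_{j-1}$ depend only on $y$.

By fact 1 and Proposition 4.1(i), the family $R_{j-2}\Phi X$ has only finitely many homotopy classes of sections. So we can fix $\lambda$ for which no $\alpha_\lambda$ compresses.

The thickenings $\alpha_\lambda$ and $\alpha_0$ have the same image in $T_m^{(j-1)}$, so $F^{(j-1)}(\alpha_\lambda)\ne\emptyset$. In dimension $n=m-1$ we have $c_{j+1}=h-j\ge0$. Thus $F(\alpha_\lambda)\to F^{(j)}(\alpha_\lambda)$ is surjective on components, and $F^{(j)}(\alpha_\lambda)=\emptyset$. This proves the first assertion.

**Sharpness.** Return to $n=m$, where $c_j=0$. The thickenings $\alpha_0$ and $\alpha_\lambda$ lie in different components of $T_m$ but have the same image in $T_m^{(j-1)}$. So $T_m\to T_m^{(j-1)}$ is not $(c_j+1)$-connected.

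Since $L_j(\tau\oplus\mathbb R)$ is $(j-1)$-connective, (10) shows that $\lambda$ lifts to $\pi_0M_j(\tau)$. Use this lift to change the point of $F^{(j)}(E\alpha_0)$ given by $\alpha_0$, keeping its image in $F^{(j-1)}(E\alpha_0)$ fixed.

As $c_{j+1}\ge0$, the new point lifts to $F(E\alpha_0)$. Its underlying $m$-thickening is an $\alpha_\lambda$, so it is not in the component of $\alpha_0$. Hence $F(E\alpha_0)\to F^{(j-1)}(E\alpha_0)$ is not $(c_j+1)$-connected either. ∎
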